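\documentclass{amsart}
\usepackage{amssymb, amsthm, mathtools, hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\H}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp well-posedness for Kirchhoff--Pohozaev]{Sharp well-posedness and uniqueness\\for the Kirchhoff--Pohozaev wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

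\begin{document}

\begin{abstract}
Campos--Killip--Vi\c{s}an showed that the Kirchhoff--Pohozaev wave equation is globally well-posed in $\H^s$ for $s\geq\frac32$ and that it has global $C_t\H^1$ solutions, whose uniqueness they left open. We prove global well-posedness in the optimal range $s\geq1$, with uniqueness among solutions that conserve energy. We also show that uniqueness is unconditional precisely when $s>\frac98$. Above this threshold every solution conserves energy, while each member of a dense set of smooth initial data launches a continuum of $C_t\H^{9/8}$ solutions. The nonuniqueness result also holds for Kirchhoff's original equation.
\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's description \cite{Kirchhoff} of a vibrating string, the wave speed at each instant is set by the total elongation of the string. The abstract form of his equation is
\begin{equation}\label{GenK}
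\tfrac{d}{dt}q=p,\qquad \tfrac{d}{dt}p=-m\bigl(\la q,Aq\ra\bigr)Aq,
\end{equation}
where $A$ is a nonnegative selfadjoint operator on a real Hilbert space $X$. The string itself corresponds to $A=-\partial_x^2$ and $m(x)=1+x$. If $M'=m$, then $\frac12\|p\|^2+\frac12M(\la q,Aq\ra)$ is a Hamiltonian for this system. Regularity is measured by
\begin{equation}\label{norm}
\|(q,p)\|_{\H^s}^2=\bigl\|(1+A)^{\frac{s-1}2}A^{\frac12}q\bigr\|^2+\bigl\|(1+A)^{\frac{s-1}2}p\bigr\|^2 .
\end{equation}
Thus $\H^1$ is the energy space. It is also the scaling-critical space.

The classical local theory for \eqref{GenK} requires $s\geq\frac32$, which makes the wave speed a Lipschitz function of time; see \cite{AG,AP}. For rougher speeds, even the linear wave equation can lose derivatives \cite{CDS}. Below $s=\frac32$, solutions were constructed by Ghisi--Gobbino \cite{GG} for lacunary data in $\H^1$, and weak solutions by Martinez \cite{Martinez} at regularity $s=\frac54$. As is pointed out in \cite{GG}, the usual derivation of energy conservation is only formal for such rough solutions.

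This paper is mainly about the two models singled out by Pohozaev \cite{Pohozaev}:
\begin{equation}\label{KP}
\tfrac{d}{dt}q=p,\qquad \tfrac{d}{dt}p=-c(q)^2Aq,\qquad c(q)=\frac1{1+\sigma\la q,Aq\ra},\qquad \sigma\in\{+1,-1\}.
\end{equation}
Their Hamiltonian and phase spaces are
\[
H(q,p)=\tfrac12\|p\|^2+\tfrac12c(q)\la q,Aq\ra\qtq{and}\cO^s=\{(q,p)\in\H^s:1+\sigma\la q,Aq\ra>0\}.
\]
Pohozaev found a second conservation law for \eqref{KP}, and Boiti--Manfrin \cite{BM} found infinitely many. Campos--Killip--Vi\c{s}an \cite{CKV} and Bambusi--Haus--Marrocco--Procesi \cite{BHMP1} obtained a generating function and proved Poisson commutativity. A Lax pair was then given in \cite{BHMP2}.

The best well-posedness results we know of are those of \cite{CKV}. Both models are globally well-posed for $s\geq\frac32$, and every datum in $\cO^1$ admits a global $C_t\H^1$ solution. The uniqueness of these solutions was left open there. We answer this question and determine the exact range of well-posedness, both with and without an assumption on the energy.

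By a weak solution we mean one that is locally bounded in $\H^1$ and has locally bounded speed; see Definition~\ref{D:weak}. It is \emph{conservative} if $H$ is constant along it.

\begin{theorem}[Global well-posedness]\label{T:GWP}
Fix either model \eqref{KP} and $s\geq1$. Every $(q_0,p_0)\in\cO^s$ is the initial datum of a conservative solution in $C(\R;\cO^s)$. For each $T>0$, the data-to-solution map is continuous from $\cO^s$ to $C([-T,T];\H^s)$.

Moreover, any weak solution with the same initial datum whose Hamiltonian is locally of bounded variation in time \textup{(}for example, constant or monotone\textup{)} is a restriction of this solution.
\end{theorem}

The range $s\geq1$ cannot be enlarged. If $A$ is unbounded and $s<1$, the data-to-solution map is discontinuous in $\H^s$ even on smooth data; see Proposition~\ref{P:below}.

It remains to decide whether the hypothesis on the Hamiltonian can be dropped. The answer changes at $s=\frac98$.

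\begin{theorem}[Unconditional uniqueness]\label{T:UU}
Let $s>\frac98$. For either model \eqref{KP}, every weak solution that is locally bounded in $\H^s$ is conservative. Consequently, such solutions are determined by their initial data.
\end{theorem}

To show that this is sharp, we need the spectrum of $A$ not to be too sparse:
\begin{equation}\label{nogaps}
\text{there is $C>1$ so that }\spec(A^{\frac12})\cap[N,CN]\neq\emptyset\text{ for all large $N$.}
\end{equation}
This holds for the Laplacian on $\R^d$. By Weyl's law, it also holds on compact manifolds and for the Dirichlet Laplacian on bounded domains.

\begin{theorem}[Nonuniqueness]\label{T:NU}
Fix either model \eqref{KP} and assume \eqref{nogaps}. There is a dense set of data in $\cO^\infty$, each of which admits a continuum of distinct solutions in $C(\R;\cO^{9/8})$. If $A$ is merely unbounded, the same is true with $\cO^1$ in place of $\cO^{9/8}$.
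\end{theorem}

Thus, under \eqref{nogaps}, the models \eqref{KP} are well-posed in $\H^s$ if and only if $s\geq1$, and unconditionally so if and only if $s>\frac98$. In particular, $C_t\H^1$ solutions as defined in \cite{CKV} are not unique. The solutions constructed there are conservative, however, and so coincide with those of Theorem~\ref{T:GWP}.

The construction behind Theorem~\ref{T:NU} does not use integrability. It covers Kirchhoff's original equation too.

\begin{theorem}\label{T:general}
Let $0<x_*\leq\infty$ and let $m\in C^1([0,x_*))$ be positive with nowhere vanishing derivative. Suppose $A$ is unbounded. Put $s=\frac98$ if \eqref{nogaps} holds and $s=1$ otherwise. For each datum in a dense subset of $\{(q,p)\in\H^\infty:\la q,Aq\ra<x_*\}$, there are $T>0$ and a continuum of distinct solutions to \eqref{GenK} in $C([0,T];\H^s)$ with this datum, none of which conserves the Hamiltonian.
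\end{theorem}

For general $m$, we do not know whether $\frac98$ is sharp, nor whether conservative solutions are unique. For recent work on the different question of blowup for Kirchhoff equations, see \cite{GG2}.

Let us describe the proofs. Uniqueness does not come from an estimate on the difference of two solutions. Instead, we regard $c(q(t))^2$ as the mass density of an auxiliary string laid along the time axis. For a conservative solution, the equation $\ddot\psi=\kappa^2c^2\psi$ can be solved explicitly in terms of $q$ and $p$. The formula shows that the initial datum determines the Weyl function of the auxiliary string up to exponentially small errors. Inverse spectral theory then recovers the speed, and hence the solution.

For a general weak solution, the conserved quantities of \cite{CKV,BHMP1} need not be constant. We show that their increments are Stieltjes integrals with respect to the energy. If the solution is bounded in $\H^s$ and $\alpha=2(s-1)$, this identity improves any H\"older exponent $\gamma<1-\alpha$ of the energy to $\alpha/(1-\gamma)$. This map has no fixed point exactly when $\alpha>\frac14$, that is, when $s>\frac98$.

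The nonconservative solutions consist of modes with widely separated frequencies $N_j$ and energies of size $\delta_j$. If the energy of mode $j+1$ is modulated at frequency $2N_j$, then parametric resonance changes the energy of mode $j$ at the exponential rate $N_j\delta_{j+1}$. This modulation is in turn produced by mode $j+2$, and so on without end. Mode $j$ can play its own part in this chain provided $N_j\delta_{j+1}\gg N_{j-1}$. For $\delta_j=N_j^{-\alpha}$ and $N_{j+1}=N_j^b$, this requires $\alpha\leq(b-1)/b^2$, whose maximum is again $\frac14$.

Theorems~\ref{T:UU} and~\ref{T:NU} are analogous to the two halves of Onsager's conjecture for the Euler equation \cite{CET,Isett}. Passing a defect to ever higher frequencies is the guiding idea of convex integration \cite{DLS}, and the use of parametric resonance to build counterexamples for wave equations goes back to \cite{CDS}. Other borrowed ideas are identified where they are used.

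\subsection*{Organization of the paper}
Section~\ref{S:2} fixes notation and the notion of solution. In Section~\ref{S:3} we find how the generating function evolves along weak solutions and deduce two criteria for energy conservation. Section~\ref{S:4} proves that conservative solutions are unique. Theorems~\ref{T:GWP} and~\ref{T:UU} are completed in Section~\ref{S:5}, which also treats $s<1$. Section~\ref{S:6} contains the proofs of Theorems~\ref{T:general} and~\ref{T:NU}.

\section{Notation and Preliminaries}\label{S:2}

We write $B=A^{1/2}$, $P_{<N}=\chi_{[0,N)}(B)$, and $P_{\geq N}=1-P_{<N}$. A dot denotes a time derivative. The space $H^s$ has norm $\|(1+A)^{s/2}\phi\|$, and $\H^s$ is the set $H^s\times H^{s-1}$ equipped with \eqref{norm}. The spaces $H^\infty$, $\H^\infty$, and $\cO^\infty$ are the intersections over all $s$, with their natural topologies. When $0\in\spec(A)$, the quantity \eqref{norm} does not control $\|q\|$. This is harmless: $q$ is always recovered from $q(t)=q(0)+\int_0^tp$, so all our results hold whether or not $\|q\|$ is added to the norm.

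In connection with \eqref{KP}, we use the abbreviations
\begin{equation}\label{rhoE}
\rho=1+\sigma\|Bq\|^2,\qquad c=\rho^{-1},\qquad E=c-\sigma\|p\|^2=1-2\sigma H.
\end{equation}

\begin{definition}[Weak solution]\label{D:weak}
Let $I$ be an interval. A map $(q,p):I\to\cO^1$ is a \emph{weak solution} to \eqref{KP} if $Bq$ and $p$ are weakly continuous in $X$, the speed $c(q(t))$ is bounded on compact subintervals, and for all $t_1,t_2\in I$,
\[
q(t_2)-q(t_1)=\int_{t_1}^{t_2}p\,dt\qtq{and}p(t_2)-p(t_1)=-\int_{t_1}^{t_2}c(q)^2Aq\,dt\quad\text{in $H^{-1}$.}
\]
\end{definition}

On compact intervals, a weak solution is bounded in $\H^1$ and satisfies $c\approx1$. Conversely, every distributional solution in $L^\infty_t\H^1$ with positive bounded speed has a representative of this kind.

The pair $P_{<N}(q,p)$ solves a linear ODE with bounded coefficients, into which the rest of the solution enters only through the speed. Gronwall's inequality therefore gives the following, for \eqref{GenK} as well as \eqref{KP}.

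\begin{lemma}\label{L:linear}
{\upshape(a)} Two weak solutions with the same initial datum and the same speed coincide.

{\upshape(b)} Suppose $\dot q_n=p_n$ and $\dot p_n=-\omega_n(t)Aq_n$ on a compact interval. If $\omega_n$ converges uniformly to a bounded function and the initial data converge in $\H^1$, then $P_{<N}(q_n,p_n)$ converges uniformly in $\H^s$ for all $N$ and $s$.
\end{lemma}

\section{Conservation laws}\label{S:3}

Let $\Sigma=\{\kappa\in\C\setminus\{0\}:|\arg\kappa|\leq\frac{3\pi}8\}$. For $\kappa\in\Sigma$, put
\[
R_\kappa=\tfrac{\kappa^2}{\kappa^2+A}\qtq{and}Q_\kappa=1-R_\kappa=\tfrac{A}{\kappa^2+A}.
\]
Extending the inner product bilinearly to the complexification of $X$, we define the following functions on $\cO^1$:
\begin{equation}\label{UVY}
\begin{aligned}
U_\kappa&=1+\sigma\la Bq,R_\kappa Bq\ra=\rho-\sigma\la Bq,Q_\kappa Bq\ra, &\quad V_\kappa&=\sigma\la Bq,BR_\kappa p\ra,\\
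Y_\kappa&=E+\sigma\la p,R_\kappa p\ra=c-\sigma\la p,Q_\kappa p\ra, & D_\kappa&=U_\kappa Y_\kappa+\kappa^{-2}V_\kappa^2.
\end{aligned}
\end{equation}
In the notation of \cite{CKV}, $\sigma(1-D_\kappa)=I_\pm(0)-I_\pm(\kappa^{-2})$. The expression for the generating function as a $2\times2$ determinant appears in \cite{BHMP1,BHMP2}.

For $\kappa>0$, we measure high frequencies by
\[
\cT_\kappa=\la Bq,Q_\kappa Bq\ra+\la p,Q_\kappa p\ra\geq\tfrac12\|P_{\geq\kappa}(q,p)\|_{\H^1}^2.
\]
This decreases to zero as $\kappa\to\infty$, uniformly on compact subsets of $\H^1$. The coercivity in our first lemma was observed in \cite[\S4]{CKV}.

\begin{lemma}\label{L:coercive}
For $\kappa\in\Sigma$,
\begin{equation}\label{asymp}
|U_\kappa-\rho|+|Y_\kappa-c|\lesssim\cT_{|\kappa|}\qtq{and}|\kappa^{-1}V_\kappa|^2\lesssim\|Bq\|^2\,\cT_{|\kappa|}.
\end{equation}
For $\kappa>0$, the number $U_\kappa$ lies between $1$ and $\rho$, and
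\begin{equation}\label{coercive}
\min(c,\rho)\,\cT_\kappa\leq\sigma(1-D_\kappa)\leq\max(c,\rho)\,\cT_\kappa.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\kappa^2+a|\gtrsim|\kappa|^2+a$ for $\kappa\in\Sigma$ and $a\geq0$, which gives \eqref{asymp}. Now let $\kappa>0$. The claim about $U_\kappa$ holds because $0\leq R_\kappa\leq1$. As $c\rho=1$,
\[
\sigma(1-D_\kappa)=c\la Bq,Q_\kappa Bq\ra+U_\kappa\la p,Q_\kappa p\ra-\sigma\kappa^{-2}V_\kappa^2 .
\]
Since $\kappa^{-1}BR_\kappa=(R_\kappa Q_\kappa)^{1/2}$, Cauchy--Schwarz gives $\kappa^{-2}V_\kappa^2\leq\sigma(U_\kappa-1)\la p,Q_\kappa p\ra$. So the sum of the last two terms lies between $\la p,Q_\kappa p\ra$ and $U_\kappa\la p,Q_\kappa p\ra$. This proves \eqref{coercive}.
\end{proof}

Along a weak solution, $E$ is at first only known to be locally bounded and measurable. For a Lipschitz function $f$ on $J=[t_1,t_2]$, we define
\begin{equation}\label{stieltjes}
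\int_Jf\,dE:=fE\Big|_{t_1}^{t_2}-\int_J\dot fE\,dt
=f(t_1)\bigl[E(t_2)-E(t_1)\bigr]+\int_J\dot f(t)\bigl[E(t_2)-E(t)\bigr]\,dt.
\end{equation}
This is linear in $f$ and additive in $J$.

\begin{proposition}\label{P:identity}
Along any weak solution and for any $\kappa\in\Sigma$, the functions $U_\kappa$, $V_\kappa$, and $Y_\kappa-E$ are locally Lipschitz, with
\begin{equation}\label{ODEs}
\dot U_\kappa=2V_\kappa,\qquad\dot V_\kappa=\kappa^2(c^2U_\kappa-Y_\kappa),\qquad\tfrac d{dt}(Y_\kappa-E)=-2c^2V_\kappa
\end{equation}
almost everywhere. Consequently, for all $t_1<t_2$,
\begin{equation}\label{key}
D_\kappa(t_2)-D_\kappa(t_1)=\int_{[t_1,t_2]}U_\kappa\,dE.
\end{equation}
In particular, $D_\kappa$ is constant along conservative solutions.
\end{proposition}

\begin{proof}
The equation gives
\begin{gather*}
\tfrac d{dt}\la Bq,R_\kappa Bq\ra=2\la Bq,BR_\kappa p\ra,\qquad\tfrac d{dt}\la p,R_\kappa p\ra=-2c^2\la Bq,BR_\kappa p\ra,\\
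\tfrac d{dt}\la Bq,BR_\kappa p\ra=\la p,AR_\kappa p\ra-c^2\la Bq,AR_\kappa Bq\ra.
\end{gather*}
To justify this, replace $(q,p)$ by $P_{<N}(q,p)$ in the inner products, integrate in time, and send $N\to\infty$. Dominated convergence applies because $BR_\kappa$ and $AR_\kappa$ are bounded. As $AR_\kappa=\kappa^2Q_\kappa$, the third formula says that $\dot V_\kappa=\kappa^2[(c-Y_\kappa)-c^2(\rho-U_\kappa)]$. Since $c^2\rho=c$, we obtain \eqref{ODEs}.

It follows that $D_\kappa-U_\kappa E=U_\kappa(Y_\kappa-E)+\kappa^{-2}V_\kappa^2$ is locally Lipschitz, with derivative
\[
2V_\kappa(Y_\kappa-E)-2c^2U_\kappa V_\kappa+2V_\kappa(c^2U_\kappa-Y_\kappa)=-\dot U_\kappa E.
\]
This is \eqref{key}.
\end{proof}

\begin{proposition}\label{P:BV}
A weak solution whose Hamiltonian is locally of bounded variation is conservative and belongs to $C_t\H^1$.
\end{proposition}

\begin{proof}
We may work on a compact interval $I$. The distributional derivative $dE$ is a finite measure, and \eqref{key} gives $dD_\kappa=U_\kappa\,dE$ as distributions on the interior of $I$. As $\kappa\to+\infty$, we have $D_\kappa\to1$ and $U_\kappa\to\rho$ boundedly and at every time. Hence $\rho\,dE=0$. As $\rho>0$, the function $E$ is constant on a set $I_*\subseteq I$ of full measure.

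By \eqref{key}, each $D_\kappa$ is then constant on $I_*$. Fix $t_*\in I_*$. From \eqref{coercive} we get $\cT_\kappa(t)\lesssim\cT_\kappa(t_*)$ uniformly for $\kappa>0$ and $t\in I_*$. By weak lower semicontinuity, this extends to all $t\in I$. So the continuous functions $P_{<\kappa}(q,p)$ converge to $(q,p)$ in $\H^1$ uniformly on $I$. Thus $(q,p)$ is continuous, and so $E$ is constant on all of $I$.
\end{proof}

We now come to the source of the exponent $\frac98$. The dyadic summation below is modeled on Young's treatment \cite{Young} of Stieltjes integrals. We use it mostly in the regime where the sum diverges and must be truncated.

\begin{proposition}\label{P:Onsager}
A weak solution that is locally bounded in $\H^s$ for some $s>\frac98$ is conservative.
\end{proposition}

\begin{proof}
We may work on a compact interval $I$ of length at most one, and assume that $\alpha:=2(s-1)\in(\frac14,1)$. For $\kappa>0$, both $Q_\kappa$ and $\kappa^{-1}BR_\kappa$ are bounded by $(B/\kappa)^\alpha$. Together with Lemma~\ref{L:coercive} and \eqref{ODEs}, this gives
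\begin{equation}\label{rates}
U_\kappa\approx1,\qquad|U_\kappa-\rho|+|D_\kappa-1|\lesssim\kappa^{-\alpha},\qquad|\dot U_\kappa|\lesssim\kappa^{1-\alpha}\qquad\text{on $I$.}
\end{equation}

Let $\mathcal G$ be the set of $\gamma\in[0,1)$ for which $|E(t)-E(t')|\lesssim|t-t'|^\gamma$ on $I$. It is an interval containing $0$. Fix $\gamma\in\mathcal G$ and $J=[t_1,t_2]\subseteq I$ of length $h$, and put $\kappa_j=2^j/h$. By \eqref{stieltjes} and \eqref{rates},
\[
\int_JU_{\kappa_0}\,dE=U_{\kappa_0}(t_1)\bigl[E(t_2)-E(t_1)\bigr]+O(h^{\alpha+\gamma}).
\]
The function $f_j=U_{\kappa_{j+1}}-U_{\kappa_j}$ satisfies $|f_j|\lesssim\kappa_j^{-\alpha}$ and $|\dot f_j|\lesssim\kappa_j^{1-\alpha}$. Dividing $J$ into $2^j$ intervals of length $\kappa_j^{-1}$ and using \eqref{stieltjes} on each, we find
\[
\Bigl|\int_Jf_j\,dE\Bigr|\lesssim2^j\kappa_j^{-\alpha-\gamma}.
\]
On the other hand, \eqref{key} and \eqref{rates} show that $|\int_JU_{\kappa_n}\,dE|\lesssim\kappa_n^{-\alpha}$. Since $U_{\kappa_n}=U_{\kappa_0}+\sum_{j<n}f_j$, we conclude that for every $n\geq0$,
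\begin{equation}\label{improve}
|E(t_2)-E(t_1)|\lesssim2^{-n\alpha}h^\alpha+h^{\alpha+\gamma}\sum_{j=0}^n2^{j(1-\alpha-\gamma)}.
\end{equation}

If $\gamma<1-\alpha$, we choose $2^n\approx h^{-\gamma/(1-\gamma)}$. Both terms are then $O(h^{\alpha/(1-\gamma)})$, so $\frac\alpha{1-\gamma}\in\mathcal G$. The gain is bounded below:
\[
\frac\alpha{1-\gamma}-\gamma=\frac{\alpha-\gamma(1-\gamma)}{1-\gamma}\geq\alpha-\frac14>0.
\]
It follows that $\mathcal G$ contains some $\gamma>1-\alpha$. For this $\gamma$, we send $n\to\infty$ in \eqref{improve} to get $|E(t_2)-E(t_1)|\lesssim h^{\alpha+\gamma}$. As $\alpha+\gamma>1$, the function $E$ is constant.
\end{proof}

\section{Uniqueness of conservative solutions}\label{S:4}

\begin{theorem}\label{T:unique}
Two conservative solutions to \eqref{KP} on $[0,T]$ with the same initial datum coincide.
\end{theorem}

Time reversal gives the same statement on $[-T,0]$.

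That a string is determined by its Weyl function is a theorem of Krein and de Branges; see \cite{dB,DM}. Local versions are known for Schr\"odinger operators \cite{GS} and for canonical systems \cite{LW}. The inverse spectral part of our argument adapts these ideas to a case where a short direct proof is available. The new ingredient is Lemma~\ref{L:Weyl}, which ties the Weyl function to the initial datum.

\subsection{The auxiliary string}
Fix a conservative solution on $[0,T]$. By Proposition~\ref{P:BV}, its orbit is compact in $\cO^1$ and its speed $c(t)$ is continuous and positive. We define the travel time and the mass by
\[
\tau(t)=\int_0^tc\,dt'\qtq{and}\mathfrak m(t)=\int_0^tc^2\,dt'.
\]
We will use two solutions of
\begin{equation}\label{string}
-\ddot\psi=\lambda c^2\psi\quad\text{on $[0,T]$.}
\end{equation}
The first, $\theta(t,\lambda)$, has $\theta=1$ and $\dot\theta=0$ at $t=0$. By Picard iteration, it is entire in $\lambda$ and $|\theta|\leq\exp(T\|c\|_\infty|\lambda|^{1/2})$. The second, $G(t,\lambda)$, is defined for $\lambda\notin[0,\infty)$ by $\dot G(0,\lambda)=-1$ and $\dot G(T,\lambda)=0$.

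By regular Sturm--Liouville theory, the Neumann problem for \eqref{string} has eigenvalues $0=\lambda_0<\lambda_1<\cdots$, and the functions $\theta_n=\theta(\cdot,\lambda_n)$ form an orthogonal basis of $L^2(c^2dt)$. Thus
\[
\cF f(\lambda)=\int_0^Tf(t)\theta(t,\lambda)c(t)^2\,dt
\]
defines a unitary map of $L^2(c^2dt)$ onto $L^2(\mu)$, where $\mu=\sum_n\|\theta_n\|^{-2}\delta_{\lambda_n}$.

Integration by parts shows that $[\cF G(\cdot,\lambda)](\lambda_n)=(\lambda_n-\lambda)^{-1}$. Since $G(\cdot,\lambda)$ lies in the form domain $H^1([0,T])$, its eigenfunction expansion converges there, and hence uniformly. Therefore
\begin{equation}\label{Cauchy}
G(0,\lambda)=\int\frac{d\mu(\xi)}{\xi-\lambda}\qtq{and}\int_0^Tf(t)G(t,\lambda)c(t)^2\,dt=\int\frac{\cF f(\xi)\,d\mu(\xi)}{\xi-\lambda}.
\end{equation}
Taking $\lambda=-1$ shows that $\int(1+\xi)^{-1}d\mu<\infty$.

The explicit solutions in the next proof have the form familiar from the finite-gap theory of the Neumann system; see \cite{Mumford}.

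\begin{lemma}\label{L:Weyl}
As $\kappa\to\infty$ in $\Sigma$, uniformly for $t\in[0,T]$,
\begin{equation}\label{growth}
|\theta(t,-\kappa^2)|\leq e^{[\tau(t)+o(1)]\re\kappa}\qtq{and}|G(t,-\kappa^2)|\leq e^{-[\tau(t)+o(1)]\re\kappa}.
\end{equation}
Moreover,
\begin{equation}\label{Weyl}
\biggl|G(0,-\kappa^2)-\frac{U_\kappa(0)}{\kappa\sqrt{D_\kappa(0)}-V_\kappa(0)}\biggr|\leq e^{-[2\tau(T)+o(1)]\re\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{asymp} and compactness of the orbit, $U_\kappa\to\rho$, $\kappa^{-1}V_\kappa\to0$, and $D_\kappa\to1$ uniformly on $[0,T]$. For large $\kappa\in\Sigma$, we may therefore use the principal square root to define
\[
w_\pm=\frac{V_\kappa\pm\kappa\sqrt{D_\kappa}}{U_\kappa}=\kappa\,[\pm c+o(1)].
\]
As $D_\kappa$ does not depend on time, \eqref{ODEs} gives
\[
\dot w_\pm+w_\pm^2=\frac{\dot V_\kappa}{U_\kappa}+\Bigl(w_\pm-\frac{V_\kappa}{U_\kappa}\Bigr)^2-\frac{V_\kappa^2}{U_\kappa^2}
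=\kappa^2c^2-\frac{\kappa^2Y_\kappa}{U_\kappa}+\frac{\kappa^2D_\kappa-V_\kappa^2}{U_\kappa^2}=\kappa^2c^2.
\]
Hence $\psi_\pm(t)=\exp\int_0^tw_\pm$ solve \eqref{string} with $\lambda=-\kappa^2$. Since $\re\kappa\approx|\kappa|$ on $\Sigma$, we have $|\psi_\pm(t)|=e^{[\pm\tau(t)+o(1)]\re\kappa}$. Matching boundary conditions,
\[
\theta=\frac{w_+(0)\psi_--w_-(0)\psi_+}{w_+(0)-w_-(0)},\qquad G=-\frac{\psi_-+\eta\psi_+}{w_-(0)+\eta w_+(0)},\qquad\eta=-\frac{w_-(T)\psi_-(T)}{w_+(T)\psi_+(T)}.
\]
Here $|\eta|=e^{-[2\tau(T)+o(1)]\re\kappa}$. This yields \eqref{growth}. It also yields $G(0,-\kappa^2)=-1/w_-(0)+O(|\eta|)$, which is \eqref{Weyl}.
\end{proof}

\subsection{Recovering the speed}
As $\kappa$ ranges over $\Sigma$, the point $\lambda=-\kappa^2$ ranges over the sector $|\arg\lambda|\geq\frac\pi4$. The next lemma converts decay in this sector into information on the spectrum.

\begin{lemma}\label{L:contour}
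Let $\nu$ be a real Radon measure on $[0,\infty)$ with $\int(1+\xi)^{-1}d|\nu|<\infty$, and put $K(\lambda)=\int(\xi-\lambda)^{-1}d\nu(\xi)$. Let $F$ be entire with $|F(\lambda)|\leq Ce^{C|\lambda|^{1/2}}$. Suppose there is $b>0$ so that $|F(\lambda)K(\lambda)|\leq e^{-b|\lambda|^{1/2}}$ for all large $\lambda$ with $|\arg\lambda|\geq\frac\pi4$. Then
\[
\lim_{\eps\downarrow0}\int e^{-\eps\xi}F(\xi)\,d\nu(\xi)=0.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the positively oriented boundary of $W=\{|\lambda|<1\}\cup\{|\arg\lambda|<\frac\pi4\}$. The function $e^{-\eps\lambda}F(\lambda)$ decays exponentially in $\overline W$, and $|\lambda-\xi|\gtrsim1+\xi$ for $\lambda\in\Gamma$ and $\xi\geq0$. By Cauchy's formula and Fubini,
\[
\int e^{-\eps\xi}F(\xi)\,d\nu(\xi)=-\frac1{2\pi i}\int_\Gamma e^{-\eps\lambda}F(\lambda)K(\lambda)\,d\lambda.
\]
By dominated convergence, the last integral tends to $\int_\Gamma FK\,d\lambda$. This vanishes because $FK$ is holomorphic off $[0,\infty)$ and decays rapidly in $\C\setminus W$.
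\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unique}]
We mark objects belonging to the second solution with a tilde and put $\tau_*=\min\{\tau(T),\tilde\tau(T)\}$. The fraction in \eqref{Weyl} depends only on the initial datum, so
\begin{equation}\label{close}
|G(0,-\kappa^2)-\tilde G(0,-\kappa^2)|\leq e^{-[2\tau_*+o(1)]\re\kappa}.
\end{equation}
We claim that
\begin{equation}\label{order}
0<\tau(t_1)<\tilde\tau(t_2)\leq\tau_*\quad\Longrightarrow\quad\mathfrak m(t_1)\leq\tilde{\mathfrak m}(t_2).
\end{equation}

Consider the entire function $F=\cF\chi_{[0,t_1]}$. By unitarity, $\theta(t,0)=1$, and \eqref{growth},
\[
\int F^2\,d\mu=\mathfrak m(t_1)=F(0)\qtq{and}|F(-\kappa^2)|\leq e^{[\tau(t_1)+o(1)]\re\kappa}.
\]
In view of \eqref{Cauchy} and \eqref{close}, Lemma~\ref{L:contour} applies to $F^2$ and $\nu=\mu-\tilde\mu$. By monotone convergence, it gives $\int F^2\,d\tilde\mu=\mathfrak m(t_1)$. Hence there is $g\in L^2(\tilde c^2dt)$ with $\|g\|^2=\mathfrak m(t_1)$ such that $\tilde\cF g=F$ at every atom of $\tilde\mu$.

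Next, let $f\in L^2(\tilde c^2dt)$ be real and supported in $[t_2,T]$. By \eqref{Cauchy}, \eqref{growth}, and $\tau(t_1)<\tilde\tau(t_2)$, Lemma~\ref{L:contour} applies to $F$ and $d\nu=\tilde\cF f\,d\tilde\mu$. It gives
\[
\int_0^Tgf\,\tilde c^2\,dt=\int F\,\tilde\cF f\,d\tilde\mu=0.
\]
So $g$ is supported in $[0,t_2]$. As $0$ is an atom of $\tilde\mu$,
\[
\mathfrak m(t_1)=F(0)=\tilde\cF g(0)=\int_0^{t_2}g\,\tilde c^2\,dt\leq\sqrt{\mathfrak m(t_1)\,\tilde{\mathfrak m}(t_2)}.
\]
This proves \eqref{order}.

By continuity and symmetry, $\mathfrak m\circ\tau^{-1}=\tilde{\mathfrak m}\circ\tilde\tau^{-1}$ on $[0,\tau_*]$. Differentiating gives $c\circ\tau^{-1}=\tilde c\circ\tilde\tau^{-1}$. The reciprocals of these two functions are the derivatives of $\tau^{-1}$ and $\tilde\tau^{-1}$, so $\tau^{-1}=\tilde\tau^{-1}$ on $[0,\tau_*]$. Their common value at $\tau_*$ is $T$. Thus $c=\tilde c$ on $[0,T]$, and Lemma~\ref{L:linear}(a) completes the proof.
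\end{proof}

\section{Global well-posedness in $\H^s$ for $s\geq1$}\label{S:5}

With uniqueness in hand, existence and continuous dependence follow by compactness. The next two statements are essentially contained in \cite[\S\S4,\,6]{CKV}, where they are proved for smooth solutions. We repeat the arguments in our notation because we need them for all conservative solutions.

\begin{proposition}\label{P:apriori}
Fix $s\geq1$, $T>0$, and a compact set $\Omega\subset\cO^s$. Consider all conservative solutions with initial data in $\Omega$ that are defined on subintervals of $[-T,T]$. Uniformly over these solutions and their times of existence,
\[
c\approx1,\qquad\|(q,p)\|_{\H^1}\lesssim1,\qtq{and}\|P_{\geq N}(q,p)\|_{\H^s}\to0\quad\text{as $N\to\infty$.}
\]
\end{proposition}

\begin{proof}
If $\sigma=-1$, the first two claims follow from $c\geq1$ and the conservation of $E=c+\|p\|^2$. If $\sigma=1$, then $c\leq1$ and $\|p\|^2\leq1-E$. In this case, choose $\kappa>0$ so that $1-D_\kappa\leq\frac12$ on $\Omega$. By conservation of $D_\kappa$ and \eqref{coercive}, we have $c(\rho-U_\kappa)\leq c\,\cT_\kappa\leq\frac12$ at all times. Since $\|BR_\kappa^{1/2}\|\leq\kappa$, this gives
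\[
\rho\leq2U_\kappa=2+2\|BR_\kappa^{1/2}q\|^2\leq2+2\bigl(\|Bq(0)\|+\kappa T\sqrt{1-E}\,\bigr)^2\lesssim1.
\]

For either sign, \eqref{coercive} now shows that
\begin{equation}\label{tails}
\cT_\kappa(t)\lesssim\cT_\kappa(0)\quad\text{uniformly for $\kappa>0$.}
\end{equation}
This proves the last claim when $s=1$. For $1<s<2$, we integrate \eqref{tails} using
\[
\int_N^\infty\frac a{\kappa^2+a}\,\kappa^{2s-3}\,d\kappa\approx_sa(N^2+a)^{s-2}.
\]
The right side is comparable to $(1+a)^{s-1}$ when $a\geq N^2\geq1$. It is bounded by $a^{s-1}$ and decreases to zero as $N\to\infty$. The claim therefore follows from the compactness of $\Omega$.

Finally, let $s\geq2$. The case $s=\frac32$ gives $|\dot\rho|=2|\la Aq,p\ra|\lesssim1$. For any bounded compactly supported function $\phi$, the time derivative of $\|\phi(B)p\|^2+c^2\|\phi(B)Bq\|^2$ is $2c\dot c\,\|\phi(B)Bq\|^2$. By Gronwall, this quantity is bounded by a multiple of its initial value, uniformly in $\phi$. We conclude by taking $\phi(B)=(1+A)^{(s-1)/2}P_{\geq N}P_{<N'}$ and sending $N'\to\infty$.
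\end{proof}

\begin{lemma}\label{L:compact}
Let $(q_n,p_n)$ be conservative solutions on $[-T,T]$ whose initial data converge in $\cO^s$, where $s\geq1$. Then a subsequence converges in $C([-T,T];\H^s)$ to a conservative solution with the limiting initial datum.
\end{lemma}

\begin{proof}
The data and their limit form a compact set, so Proposition~\ref{P:apriori} applies. By \eqref{asymp} and \eqref{tails}, $U_\kappa-\rho\to0$ as $\kappa\to\infty$, uniformly in $n$ and $t$. Also $|\dot U_\kappa|=2|V_\kappa|\lesssim\kappa$. The speeds $c(q_n(t))$ are therefore equicontinuous in time, and a subsequence converges uniformly. Along it, the low frequencies converge by Lemma~\ref{L:linear}(b), while the high frequencies are uniformly small by Proposition~\ref{P:apriori}. Since $c\approx1$, the equation and the conservation of $H$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:GWP} and~\ref{T:UU}]
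Let $(q_0,p_0)\in\cO^s$. On the range of $P_{<N}$, the vector field in \eqref{KP} is Lipschitz on bounded sets where $c\approx1$. So the datum $P_{<N}(q_0,p_0)\in\cO^\infty$ has a local smooth solution. Differentiating $H$ shows that this solution is conservative, and Proposition~\ref{P:apriori} then shows that it is global.

Sending $N\to\infty$ and using Lemma~\ref{L:compact}, we obtain a conservative solution in $C([-T,T];\cO^s)$ with datum $(q_0,p_0)$. By Theorem~\ref{T:unique}, the solutions obtained for different $T$ are consistent. The same theorem identifies every subsequential limit in Lemma~\ref{L:compact}, which proves continuous dependence. The uniqueness claims follow by combining Theorem~\ref{T:unique} with Propositions~\ref{P:BV} and~\ref{P:Onsager}.
\end{proof}

\subsection{Failure below the energy space}

\begin{proposition}\label{P:below}
Suppose $A$ is unbounded, $s<1$, and $T>0$. The map taking data in $\cO^\infty$ to the corresponding smooth solutions is not continuous from the $\H^s$ topology to $C([0,T];\H^s)$.
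\end{proposition}

\begin{proof}
Choose $N$ and $q_0=P_{<N}q_0$ with $Bq_0\neq0$ and $H(q_0,0)<\frac18$. For $n>N$, choose $v_n\in H^\infty$ with $P_{<n}v_n=0$ and $\|v_n\|=\frac12$. Then $(q_0,v_n)\to(q_0,0)$ in $\H^s$. The corresponding solutions $(q_n,p_n)$ and $(q,p)$ satisfy
\begin{equation}\label{jump}
H(q_n,p_n)=H(q,p)+\tfrac18<\tfrac14.
\end{equation}
In particular, they are uniformly bounded in $\H^1$ and have $c\approx1$.

Suppose that $(q_n,p_n)\to(q,p)$ in $C([0,T];\H^s)$. Then $P_{<N}(q_n,p_n)\to(q,p)$ in $C_t\H^1$. Shrinking $T$, we may assume that $\la Aq(t),q_0\ra>0$ on $[0,T]$. Pairing the equations for $p_n$ and $p$ with $q_0$ and integrating, we find
\[
\int_0^T\bigl[c(q_n)^2-c(P_{<N}q_n)^2\bigr]\la Aq,q_0\ra\,dt\to0.
\]
Write $(q_n^\sharp,p_n^\sharp)=P_{\geq N}(q_n,p_n)$. The bracket has sign $-\sigma$ and size comparable to $\|Bq_n^\sharp\|^2$, so $Bq_n^\sharp\to0$ in $L^2_tX$. Moreover, $\|q_n^\sharp\|\lesssim1/n$ and
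\[
\tfrac d{dt}\la q_n^\sharp,p_n^\sharp\ra=\|p_n^\sharp\|^2-c(q_n)^2\|Bq_n^\sharp\|^2,
\]
so $p_n^\sharp\to0$ in $L^2_tX$ too. Thus $(q_n,p_n)\to(q,p)$ in $L^2_t\H^1$, which contradicts \eqref{jump}.
\end{proof}

\section{Nonuniqueness of $\H^{9/8}$ solutions}\label{S:6}

In this section we prove Theorem~\ref{T:general}; throughout, $m$ and $s$ are as in that theorem. We first build systems with $n$ high-frequency modes, in which mode $n+1$ is replaced by a small external control. The control is a nested high-gain feedback, in the spirit of sliding-mode control. It disappears in the limit $n\to\infty$, but its effect on every mode remains.

\subsection{Parameters and initial data}

\begin{lemma}\label{L:freq}
There are $N_j\in\spec(B)$ increasing to infinity and $0<d_j\leq N_j^{2-2s}$ with the following property. For $\beta\in[2,3]$, put
\[
\delta_j=j^{-\beta}d_j,\qquad L_j=N_j\delta_{j+1},\qquad\Lambda_j=(\log N_j)^2.
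\]
Then, as $j\to\infty$ and uniformly in $\beta$,
\begin{equation}\label{limits}
\delta_{j+1}/\delta_j\to0,\qquad N_{j-1}/L_j\to0,\qquad\Lambda_{j+1}L_j/L_{j+1}\to0.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{nogaps} holds, choose $N_1$ large, $16^jN_j^2\leq N_{j+1}\leq C16^jN_j^2$, and $d_j=N_j^{-1/4}$. Then
\[
L_j\approx j^{-\beta}2^{-j}N_j^{1/2}\approx j^{-\beta}2^jN_{j-1},\qquad L_j/L_{j+1}\lesssim N_j^{-1/2},\qquad\Lambda_{j+1}\lesssim(\log N_j)^2,
\]
and \eqref{limits} follows. Otherwise $s=1$. Take $d_j=1/j!$ and choose each $N_j$ so large that $L_j\geq j\Lambda_jN_{j-1}$ for all $\beta\in[2,3]$. This gives \eqref{limits} because $L_{j-1}\leq N_{j-1}$.
\end{proof}

Fix a datum $(\bar q,\bar p)$ with bounded spectral support and $\bar x:=\|B\bar q\|^2<x_*$. Such data are dense, so it suffices to approximate this one in $\H^\infty$ by data with the required property. Replacing $q(t)$ by $aq(bt)$ changes $m(x)$ into $b^2m(x/a^2)$. We may therefore assume that
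\[
m(\bar x)=1\qtq{and}m'(\bar x)=\iota\in\{\pm1\}.
\]

Let $\eps>0$ be a small absolute constant. \emph{From now on, all implicit constants are absolute; in particular, they do not depend on $\eps$, $j$, $n$, or $\beta$.}

Choose $0<\ell\leq1$ so that $\mathcal K=[0,\infty)\cap[\bar x-\ell,\bar x+\ell]$ lies in $[0,x_*)$ and
\begin{equation}\label{m}
|m-1|\leq\eps\qtq{and}|m'-\iota|\leq\eps\quad\text{on $\mathcal K$.}
\end{equation}
We redefine $m$ outside $\mathcal K$ so that it is continuous on $\R$ and constant on each side of $\mathcal K$. Our solutions will never see this change. Let $M$ be a primitive of $m$.

Choose $N_0\geq1$ with two properties. First, $P_{<N_0}(\bar q,\bar p)=(\bar q,\bar p)$. Second, for any $\omega$ with $|\omega-1|\leq1$, the solution of $\ddot q=-\omega(t)Aq$ with datum $(\bar q,\bar p)$ satisfies $|\frac d{dt}\|Bq\|^2|\leq N_0$ on $[0,1]$. This is possible by Gronwall. Put $T=\ell/(2N_0)$.

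We now discard the first $j_0$ terms of the sequences in Lemma~\ref{L:freq} and relabel the rest by $j\geq1$. By \eqref{limits}, if $j_0$ is large enough, then for all $j\geq1$ and $\beta\in[2,3]$,
\begin{equation}\label{P1}
\delta_1\leq\eps^2\ell,\qquad\delta_{j+1}\leq\eps\delta_j,\qquad N_{j-1}\leq\eps L_j,
\end{equation}
and the times $t_j=10\sum_{i\geq j}\Lambda_i/L_i$ satisfy
\begin{equation}\label{P2}
t_1\leq T\qtq{and}L_jt_{j+1}\leq\eps.
\end{equation}
From \eqref{P1} we also get
\begin{equation}\label{P3}
L_j\leq\eps^2N_j,\qquad N_{j-1}\leq\eps^3N_j,\qquad e^{-\Lambda_j}\leq N_j^{-1}\leq\eps\delta_j.
\end{equation}

Let $X_0=P_{<N_0}X$. For $j\geq1$, let $X_j$ be the spectral subspace where $|B-N_j|\leq e^{-2N_j}$, and choose a unit vector $v_j\in X_j$. These subspaces are mutually orthogonal. Our initial datum is
\begin{equation}\label{data}
\Bigl(\bar q,\ \bar p+\sum_{j\geq1}e^{-\Lambda_j/2}v_j\Bigr).
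\end{equation}
It does not depend on $\beta$. Since $e^{-\Lambda_j/2}$ decays faster than any power of $N_j$, it belongs to $\H^\infty$ and converges there to $(\bar q,\bar p)$ as $j_0\to\infty$.

\subsection{The controlled system}
Given a continuous $\omega:[0,T]\to[1-\eps,1+\eps]$, let $(q_j(t),p_j(t))\in X_j\times X_j$ solve
\begin{equation}\label{modes}
\dot q_j=p_j,\qquad\dot p_j=-\omega Aq_j\qquad(j\geq0),
\end{equation}
starting from the component of \eqref{data} in $X_j\times X_j$. We write
\[
x_j=\|Bq_j\|^2,\qquad k_j=\|p_j\|^2,\qquad r_j=x_j+k_j,\qquad S_j=x_0+\dots+x_j.
\]
Note that $\dot k_j=-\omega\dot x_j$. By our choice of $N_0$ and $T$, we have $|\dot x_0|\leq N_0$ and $|x_0-\bar x|\leq\ell/2$. For $j\geq1$, we also introduce the Pr\"ufer angle $\vartheta_j$ by
\begin{equation}\label{phase}
\dot\vartheta_j=N_j(\cos^2\vartheta_j+\omega\sin^2\vartheta_j),\qquad\vartheta_j(0)=0.
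\end{equation}
Thus $|\dot\vartheta_j-N_j|\leq\eps N_j$. The subspaces $X_j$ are narrow enough that each component behaves like a single oscillator.

\begin{lemma}\label{L:mode}
For $j\geq1$ and $t\in[0,T]$,
\[
x_j=\tfrac12r_j\bigl[1-\cos2\vartheta_j+O(\eps)\bigr]\qtq{and}\dot x_j=N_jr_j\bigl[\sin2\vartheta_j+O(\eps)\bigr].
\]
\end{lemma}

\begin{proof}
We drop the subscript and normalize so that $p(0)=v$. The pair $Z=(Bq,p)$ solves $\dot Z=B\mathsf JZ$, where $\mathsf J=\bigl(\begin{smallmatrix}0&1\\-\omega&0\end{smallmatrix}\bigr)$. Let $\zeta(t)\in\R^2$ solve $\dot\zeta=N\mathsf J\zeta$ with $\zeta(0)=(0,1)$. By \eqref{phase}, $\zeta=|\zeta|(\sin\vartheta,\cos\vartheta)$.

The symmetric part of $\mathsf J$ has norm at most $\eps/2$, and $T\leq1$. Hence $e^{-\eps N}\leq|\zeta|\leq e^{\eps N}$ and
\[
\tfrac d{dt}\|Z-\zeta v\|\leq\eps N\|Z-\zeta v\|+2e^{-2N}|\zeta|.
\]
It follows that $\|Z-\zeta v\|\leq2e^{(3\eps-2)N}|\zeta|\leq\eps|\zeta|$. Both claims follow, since $\dot x=2\la Bq,Bp\ra$ and $\|(B-N)p\|\leq e^{-2N}\|p\|$.
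\end{proof}

The energy $r_j$ oscillates too quickly for our purposes, because mode $j$ interacts with itself. To remove this effect, we use a variant of the high-frequency Hamiltonian of Ghisi--Gobbino \cite{GG}:
\begin{equation}\label{ej}
e_j=k_j+M(S_j+\delta_{j+1})-M(S_{j-1}+\delta_{j+1})=[1+O(\eps)]\,r_j,\qquad a_j=\frac{e_j}{2\delta_j}.
\end{equation}
We will force the normalized energy $a_j$ to follow a target $b_j\in[\frac12,\frac32]$. Writing $\sat(z)=\max\{-1,\min\{1,z\}\}$, we define the targets and the errors $z_j$ recursively:
\begin{equation}\label{targets}
b_1=1,\qquad z_j=\log(a_j/b_j),\qquad b_{j+1}=1+\tfrac\iota2\sat(z_j/\eps)\sin2\vartheta_j.
\end{equation}

Fix $n\geq1$. The \emph{$n$th controlled system} consists of \eqref{modes} for $0\leq j\leq n$ and \eqref{phase} for $1\leq j\leq n$, closed by the relation
\begin{equation}\label{closure}
\omega=m(S_n+x_{n+1}),\qtq{where now}x_{n+1}:=\delta_{n+1}b_{n+1}.
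\end{equation}
By \eqref{ej} and \eqref{targets}, $b_{n+1}$ is a function of the unknowns with indices $j\leq n$. So this is an autonomous ODE in a Hilbert space. Its vector field is Lipschitz on bounded sets where $r_1,\dots,r_n$ are bounded away from zero. Since $|\omega-1|\leq\eps$ always holds, the linear equations \eqref{modes} keep the solution in such a set. The solution therefore exists on all of $[0,T]$.

\begin{proposition}\label{P:track}
The solution of the $n$th controlled system satisfies
\[
z_j\leq2\eps\ \text{ on $[0,T]$}\qtq{and}|z_j|\leq2\eps\ \text{ on $[t_j,T]$}\qtq{for all}1\leq j\leq n.
\]
In particular, $r_j\lesssim\delta_j$ on $[0,T]$ and $r_j\approx\delta_j$ on $[t_j,T]$.
\end{proposition}

\begin{proof}
At time zero, $e_j=e^{-\Lambda_j}$ and $b_j=1$. So by \eqref{P3},
\begin{equation}\label{z0}
-\Lambda_j\leq z_j(0)\leq-2.
\end{equation}
Let $[0,T_*]\subseteq[0,T]$ be the largest interval on which $a_j\leq2$ for all $1\leq j\leq n$. It suffices to prove the claims with $T_*$ in place of $T$. Indeed, they imply that $a_j\leq\frac32e^{2\eps}<2$ on $[0,T_*]$, and hence that $T_*=T$. In what follows, all times lie in $[0,T_*]$.

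\smallskip
\emph{Step 1: The equation for $z_j$.} By Lemma~\ref{L:mode} and \eqref{ej}, for $1\leq j\leq n$,
\begin{equation}\label{xj}
x_j=\delta_ja_j\bigl[1-\cos2\vartheta_j+O(\eps)\bigr]\qtq{and}\dot x_j=N_je_j\bigl[\sin2\vartheta_j+O(\eps)\bigr].
\end{equation}
In particular, $0\leq x_j\leq5\delta_j$, and this also holds for $j=n+1$. By \eqref{P1}, all arguments of $M$ and $m$ in \eqref{ej} and \eqref{closure} lie in $[x_0,x_0+7\delta_1]\subseteq\mathcal K$. We also have $|\dot S_{j-1}|\lesssim N_{j-1}\leq\eps L_j$.

Using $\dot k_j=-\omega\dot x_j$, we compute
\[
\dot e_j=\bigl[m(S_j+\delta_{j+1})-\omega\bigr]\dot x_j+\bigl[m(S_j+\delta_{j+1})-m(S_{j-1}+\delta_{j+1})\bigr]\dot S_{j-1}.
\]
The second bracket is $O(x_j)=O(e_j)$. Since $\sum_{i=j+2}^{n+1}x_i\lesssim\eps\delta_{j+1}$, the bound \eqref{m} shows that the first bracket equals $-\iota(x_{j+1}-\delta_{j+1})+O(\eps\delta_{j+1})$. Therefore
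\begin{equation}\label{loga}
\tfrac d{dt}\log a_j=-\iota L_j\Bigl[\Bigl(\frac{x_{j+1}}{\delta_{j+1}}-1\Bigr)\sin2\vartheta_j+O(\eps)\Bigr].
\end{equation}
In particular, $|\frac d{dt}\log a_j|\leq5L_j$.

The functions $b_j$ and $z_j$ are Lipschitz. We claim that almost everywhere,
\begin{equation}\label{speeds}
|\dot b_j|\leq2N_{j-1}\quad(1\leq j\leq n+1)\qtq{and}|\dot z_j|\leq6L_j\quad(1\leq j\leq n).
\end{equation}
Indeed, $\dot b_1=0$. If $|\dot b_j|\leq2N_{j-1}$, then $|\dot z_j|\leq5L_j+4N_{j-1}\leq6L_j$. By \eqref{targets} and \eqref{P3}, this gives $|\dot b_{j+1}|\leq3L_j/\eps+(1+\eps)N_j\leq2N_j$, which closes the induction. As $N_{j-1}\leq\eps L_j$, we see that \eqref{loga} also holds with $\dot z_j$ on the left side.

\smallskip
\emph{Step 2: Averaging over one period.} Let $I$ be an interval of length $h=\pi/N_j$ on which $|z_j|\geq\eps$. If $j<n$, assume also that $|z_{j+1}|\leq2\eps$ on $I$. We claim that
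\begin{equation}\label{drop}
\text{$|z_j|$ decreases by at least $\tfrac18L_jh$ between the endpoints of $I$.}
\end{equation}

If $j=n$, then $x_{j+1}/\delta_{j+1}=b_{j+1}$. If $j<n$, then $a_{j+1}=b_{j+1}+O(\eps)$, so \eqref{xj} gives
\[
x_{j+1}/\delta_{j+1}=b_{j+1}-b_{j+1}\cos2\vartheta_{j+1}+O(\eps).
\]
The cosine contributes little to the integral of \eqref{loga}. To see this, let $\phi=b_{j+1}\sin2\vartheta_j$, so that $|\phi|\lesssim1$ and $|\dot\phi|\lesssim N_j$ by \eqref{speeds}. Write $\cos2\vartheta_{j+1}=(2N_{j+1})^{-1}\frac d{dt}\sin2\vartheta_{j+1}+O(\eps)$ and integrate by parts to get
\[
\Bigl|\int_I\phi\cos2\vartheta_{j+1}\,dt\Bigr|\lesssim N_{j+1}^{-1}+\eps h\lesssim\eps h.
\]

On $I$, the sign of $z_j$ is constant and $\iota(b_{j+1}-1)=\frac12\sgn(z_j)\sin2\vartheta_j$. Moreover, $\vartheta_j-N_jt$ varies by $O(\eps)$ on $I$. In both cases, we conclude that
\[
\int_I\dot z_j\,dt=-\tfrac12L_j\sgn(z_j)\int_I\sin^22\vartheta_j\,dt+O(\eps L_jh)=-L_jh\bigl[\tfrac14\sgn(z_j)+O(\eps)\bigr].
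\]
This proves \eqref{drop}.

\smallskip
\emph{Step 3: Downward induction on $j$.} Fix $j\leq n$. If $j<n$, assume that $|z_{j+1}|\leq2\eps$ for $t\geq t_{j+1}$. By \eqref{z0}, \eqref{speeds}, and \eqref{P2},
\[
-\Lambda_j-1\leq z_j\leq-1\qtq{for}t\leq t_{j+1}.
\]
For later times, consider the grid $t_{j+1},\,t_{j+1}+h,\,t_{j+1}+2h,\dots$. On any interval of length at most $h$, the function $z_j$ varies by at most $6\pi L_j/N_j\leq\eps/4$. If $|z_j|\geq\frac54\eps$ at a grid point, then $z_j$ keeps its sign until the next one, and \eqref{drop} applies. If $|z_j|<\frac54\eps$ at a grid point, then $|z_j|\leq\frac32\eps$ at the next.

Consequently, $z_j$ stays negative until the first grid point at which $|z_j|\leq\frac32\eps$. This bound then persists at all later grid points, so $|z_j|\leq2\eps$ from that time on. Unless $T_*$ comes first, \eqref{drop} shows that this grid point is reached by time
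\[
t_{j+1}+8(\Lambda_j+1)/L_j+h\leq t_{j+1}+10\Lambda_j/L_j=t_j.
\]
This proves both claims for $z_j$ and completes the induction.
\end{proof}

\subsection{Removing the control}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Fix $\beta\in[2,3]$ and use a superscript $n$ for the $n$th controlled system. By Proposition~\ref{P:track} and Lemma~\ref{L:mode}, we have $x_j^n\lesssim\delta_j$ and $|\dot x_j^n|\lesssim N_j\delta_j$ for $1\leq j\leq n$. Hence
\[
|S_n^n(t)-S_n^n(t')|\lesssim N_j|t-t'|+\delta_{j+1}\qtq{for all}j,n\geq1.
\]
By Arzel\`a--Ascoli, a subsequence of $S_n^n$ converges uniformly on $[0,T]$ to some $S$ with values in $\mathcal K$. As $x_{n+1}^n\to0$ uniformly, $\omega^n\to\omega:=m(S)$ uniformly along this subsequence.

By Lemma~\ref{L:linear}(b), each $(q_j^n,p_j^n)$ converges uniformly to the solution $(q_j,p_j)$ of \eqref{modes} with this $\omega$. For all $j\geq1$, the limits satisfy
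\begin{equation}\label{final}
r_j\lesssim\delta_j\ \text{ on $[0,T]$}\qtq{and}r_j\approx\delta_j\ \text{ on $[t_j,T]$.}
\end{equation}
By Lemma~\ref{L:freq}, $\sum_jN_j^{2s-2}\delta_j<\infty$. So $(q,p)=\sum_{j\geq0}(q_j,p_j)$ converges in $C([0,T];\H^s)$. By dominated convergence, $S=\sum_{j\geq0}x_j=\|Bq\|^2$. Thus $(q,p)$ solves \eqref{GenK}, with the original function $m$, and has initial datum \eqref{data}.

By \eqref{P2} and \eqref{final}, $r_j(T)\approx\delta_j$ for every $j\geq1$. The ratio of the sequences $\delta_j$ for two different values of $\beta$ tends to zero or infinity. So different values of $\beta$ give different solutions.

Finally, suppose that one of these solutions conserves the Hamiltonian. Consider
\[
\Phi=\|p\|^2+M(S)-k_0-M(x_0)\approx\sum_{j\geq1}r_j.
\]
Then $\dot\Phi=[m(S)-m(x_0)]\dot x_0=O(N_0\Phi)$. As $N_0T\leq1$, Gronwall, \eqref{final}, and \eqref{P3} give
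\[
\delta_1\lesssim\Phi(T)\lesssim\Phi(0)=\sum_{j\geq1}e^{-\Lambda_j}\lesssim\eps\delta_1.
\]
This is impossible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NU}]
Apply Theorem~\ref{T:general} with $m(x)=(1+\sigma x)^{-2}$, taking $x_*=\infty$ if $\sigma=1$ and $x_*=1$ if $\sigma=-1$. Then extend each solution to $t\leq0$ and to $t\geq T$ using Theorem~\ref{T:GWP}.
\end{proof}

These solutions also show that the inequality $H(t)\leq H(0)$ cannot replace the hypothesis on the Hamiltonian in Theorem~\ref{T:GWP}. Along each of them, $H$ is continuous and nonconstant, and it is constant on each side of $[0,T]$. Moving the origin of time to a maximum of $H$ gives a nonconservative solution with $H(t)\leq H(0)$ for all $t\in\R$.

\end{document}
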